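\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
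\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\title{Short resolutions of subvarieties of Fano type by line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hanlon, Hicks, and Lazarev resolved the structure sheaf of a codimension $k$ toric subvariety of a smooth toric variety $X$ by sums of line bundles in $k$ steps. We show that, over $\CC$, $k+1$ steps suffice for every subvariety of Fano type, with no condition on the embedding. The bound is optimal. For subvarieties meeting the torus, we also recover length $k$ and terms in the Thomsen collection after adding a vector bundle to the structure sheaf. The proof of the bound combines the minimal model program with a connectivity property of dual complexes.
\end{abstract}

\section{Introduction}

A coherent sheaf on a smooth projective toric variety $X$ has a resolution by direct sums of line bundles of length at most $\dim X$. This was proposed in \cite{BES} and proved in \cite{HHL}. No such resolution is shorter than the codimension of the support. The main theorem of Hanlon, Hicks, and Lazarev \cite[Theorem A]{HHL} attains this lower bound for the structure sheaf of a toric subvariety, using only line bundles from the Thomsen collection $\Theta$.

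That theorem is now well understood. Brown and Erman \cite{BE} obtained the length statement by normalizing the affine cone over the subvariety and applying Hochster's theorem. The two constructions were compared in \cite{BCSY,BH}. Minimal resolutions were described in \cite{FS,Han}, and linear resolutions of the diagonal in \cite{Yang}. In all of these results on resolutions of length equal to the codimension, both the subvariety and its embedding are toric.

This paper removes both assumptions. Some hypothesis on the subvariety $Y$ must remain. A resolution of $\OO_Y$ on $\PP^n$ of length at most $n-2$ forces $H^1(Y,\OO_Y)=0$, so an abelian variety needs $n-1$ steps whatever its codimension. Our hypothesis concerns $Y$ alone.

\subsection{Results}

We work over $\CC$. A \emph{line bundle resolution} is a resolution by finite direct sums of line bundles. A normal projective variety $Y$ is of \emph{Fano type} if there is a $\QQ$-divisor $\Delta\ge0$ such that $(Y,\Delta)$ is klt and $-(K_Y+\Delta)$ is ample. Projective toric varieties, flag varieties, and smooth Fano and weak Fano varieties are examples.

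\begin{mainthm}\label{A}
Let $X$ be a smooth toric variety, let $Y$ be of Fano type, and let $f\colon Y\to X$ be any finite morphism. Put $k=\dim X-\dim Y$. Then $f_*\OO_Y$ has a line bundle resolution of length at most $k+1$.
\end{mainthm}

In the terminology of \cite{BKLY}, a subvariety of Fano type and codimension $k$ has virtual dimension $k$ or $k+1$. The best earlier bound in this generality that we know of is $\dim X=k+\dim Y$. The value $k+1$ does occur, even when $Y$ is abstractly a toric variety.

\begin{mainthm}\label{B}
There is a closed embedding of a smooth projective toric sevenfold $Y$ in a smooth projective toric variety of Picard rank two such that $\OO_Y$ has no line bundle resolution of length equal to the codimension.
\end{mainthm}

Both length $k$ and the Thomsen collection can be recovered by adding a locally free summand.

\begin{mainthm}\label{C}
In the setting of Theorem \ref{A}, suppose that $f(Y)$ meets the open torus of $X$. There is a vector bundle $\mathcal V$ on $X$ such that $f_*\OO_Y\oplus\mathcal V$ has a resolution of length $k$ by sums of line bundles in $\Theta$. For a toric subvariety, the construction gives $\mathcal V=0$.
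\end{mainthm}

\begin{rem}
The resolutions in Theorem \ref{A} depend on a resolution of singularities, so they are not explicit in the sense of \cite{HHL}. We do not know whether their terms can be chosen in $\Theta$ when $f(Y)$ meets the torus, or whether the theorem holds in positive characteristic.
\end{rem}

\subsection{Strategy of proof}

Following \cite{BE}, we start from the normalized affine cone over $Y$. It need not be Cohen--Macaulay. The derived global sections of a resolution $W$ of the cone form a free complex $P$ over the Cox ring, and $P$ has no terms below degree $-k$. However, $P$ can have cohomology in positive degrees. We remove this cohomology in three steps.

\begin{description}
\item[Allowing poles.] The minimal model program gives a nef effective divisor $H$ on $W$, lying over the irrelevant locus, such that $P'=\RG(W,\OO(H))$ is a module. This is where the Fano type hypothesis is used.
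\item[Ordering the boundary.] We order the components of $H$ so that a component lying over a coordinate subspace of large codimension has a homologically highly connected lower link in the dual complex. This is a relative form of the vanishing theorem for boundary complexes of affine varieties; see \cite{Hac,Pay}.
\item[Removing vertices.] We build a complex between $P$ and $P'$ by attaching Koszul complexes, one component of $H$ at a time. A Koszul complex can be longer than $k+1$, but the connectivity of the link shifts it far enough to compensate.
\end{description}

Mapping cones with irrelevant complexes were used to shorten virtual resolutions in \cite{BKLY}. Definition \ref{dec} is modeled on Bondarko's weight decompositions \cite{Bon}.

\subsection{Outline}

Section \ref{s2} fixes notation and collects background. Section \ref{s3} deduces Theorem \ref{A} from three lemmas, which are proved in Section \ref{s4}. Theorem \ref{B} is proved in Section \ref{s5}, and Theorem \ref{C} in Section \ref{s6}.

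\section{Complexes over the Cox ring}\label{s2}

\subsection{Notation}

Every smooth toric variety is an invariant open subset of a smooth complete one. Since $Y$ is projective, $f$ stays finite under this enlargement, and Thomsen line bundles restrict to Thomsen line bundles. We therefore assume that $X$ is complete.

Let $S=\CC[x_1,\dots,x_N]$ be the Cox ring, graded by $\Pic X$, and let $G$ be the torus with character group $\Pic X$. For $J\subset\{1,\dots,N\}$, put $V_J=\{x_j=0\text{ for }j\in J\}\subset\Af^N$. Call $J$ \emph{irrelevant} if the corresponding rays lie in no common cone of the fan. Let $Z$ be the union of the $V_J$ with $J$ irrelevant, and put $U=\Af^N\setminus Z$. Then $U\to X$ is a $G$-torsor.

Put $\widehat Y=Y\times_XU$. This is a normal variety of dimension $d=N-k$, finite over $U$. Let $\overline Y$ be the normalization, in the function field of $\widehat Y$, of the closure of its image in $\Af^N$. Then $\overline Y\to\Af^N$ is finite and $G$-equivariant, and the preimage of $U$ is $\widehat Y$.

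Let $\cD$ be the derived category of complexes of graded $S$-modules with bounded, finitely generated cohomology. Complexes are indexed cohomologically, and $\fib$ denotes the mapping cone shifted by $-1$. As $X$ is complete, $S$ is positively graded, so each $C\in\cD$ is represented by a bounded minimal free complex.

Write $\pd C\le\ell$ if this minimal complex has no terms in degrees below $-\ell$. Equivalently, $H^i(C\otimes^{\mathbf L}_S\CC)=0$ for $i<-\ell$, so the condition is closed under extensions. If also $H^i(C)=0$ for $i>0$, then the minimal complex lies in degrees $[-\ell,0]$ by Nakayama's lemma.

\subsection{Modifications along the irrelevant locus}

\begin{df}\label{dec}
An object $E\in\cD$ is \emph{$\ell$-decomposable} if there is an exact triangle $E^+\to E\to E^-$ in $\cD$ such that $E^\pm$ are supported on $Z$, $\pd E^+\le\ell$, and $H^i(E^-)=0$ for $i\ge0$.
\end{df}

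\begin{lem}\label{between}
Let $P\to P'$ be a morphism in $\cD$ whose cone $E$ is $\ell$-decomposable. Suppose that $\pd P\le\ell$, that $H^i(P')=0$ for $i>0$, and that $P$ restricts to a sheaf $\mathcal F$ on $X$. Then $\mathcal F$ has a line bundle resolution of length at most $\ell$.
\end{lem}

\begin{proof}
Let $M=\fib(P'\to E^-)$. Then $H^i(M)=0$ for $i>0$. The octahedral axiom gives a triangle $P\to M\to E^+$, so $\pd M\le\ell$ and $M$ restricts to $\mathcal F$. Sheafify the minimal complex of $M$.
\end{proof}

\begin{lem}\label{koszul}
If $C\in\cD$ is supported on $V_J$, there is a triangle $C^+\to C\to C^-$ of objects supported on $V_J$ with $\pd C^+\le|J|$ and $H^i(C^-)=0$ for $i\ge0$.
\end{lem}

\begin{proof}
Let $K_m$ be the Koszul complex on the $x_j^m$, $j\in J$, placed in degrees $[-|J|,0]$. By the support hypothesis,
\[
H^t(C)=H^t_{V_J}(C)=\varinjlim_m H^t\Hom_S(K_m,C).
\]
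Suppose that the top cohomology of $C$ lies in degree $t\ge0$. By the displayed formula, a finite sum of twists of the $K_m[-t]$ maps to $C$, surjectively on $H^t$. The cone has cohomology only in degrees below $t$. Repeat until the cohomology lies in negative degrees, and call the result $C^-$. Then $C^+=\fib(C\to C^-)$ is an iterated extension of twists of complexes $K_m[-t]$ with $t\ge0$.
\end{proof}

\subsection{Results from birational geometry}

We use equivariant resolution and principalization \cite[Chapter 3]{Kol}, the fact that klt singularities are rational \cite[Theorem 5.22]{KM}, and the following two theorems. We abbreviate simple normal crossings to snc.

\begin{itemize}
\item \emph{Kawamata--Viehweg vanishing} \cite[Theorem 1-2-3]{KMM}. Let $\pi$ be a projective morphism from a smooth variety $W$. If $L$ is a $\pi$-nef and $\pi$-big $\QQ$-divisor whose fractional part has snc support, then $R^i\pi_*\OO(K_W+\lceil L\rceil)=0$ for $i>0$.
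\item \emph{Log canonical models} \cite[Theorem 1.2]{BCHM}. Let $(W,\Xi)$ be klt, with $\Xi$ a $\QQ$-divisor, and let $\mu\colon W\to V$ be a projective birational morphism of quasi-projective varieties. Then $\bigoplus_m\mu_*\OO(\lfloor m(K_W+\Xi)\rfloor)$ is finitely generated, and its relative $\Proj$ is the log canonical model $(W_0,\Xi_0)$. Here $W\dashrightarrow W_0$ is a birational contraction, $\Xi_0$ is the pushforward of $\Xi$, the pair $(W_0,\Xi_0)$ is klt, and $K_{W_0}+\Xi_0$ is ample over $V$.
\end{itemize}

The next observation goes back to Roberts \cite{Rob}.

\begin{lem}\label{GR}
Let $W\to\overline Y$ be a projective equivariant resolution, and put $P=\RG(W,\OO_W)$. Then $\pd P\le k$, and $P$ restricts to $f_*\OO_Y$ on $X$.
\end{lem}

\begin{proof}
Forgetting gradings, Grothendieck duality gives $\mathbf R\!\Hom_S(P,S)\cong\RG(W,\omega_W)[-k]$. By the vanishing theorem with $L=0$, this has cohomology only in degree $k$. Its minimal complex lies in degrees at most $k$, so that of $P$ lies in degrees at least $-k$. The second assertion holds because $\widehat Y$ has rational singularities.
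\end{proof}

\section{Resolution of subvarieties of Fano type}\label{s3}

We state one lemma for each step of the strategy and then prove Theorem \ref{A}.

\begin{lem}[Allowing poles]\label{model}
There are a normal $G$-variety $W_0$ with rational singularities, a projective equivariant birational morphism $W_0\to\overline Y$, and an invariant Cartier divisor $H_0\ge0$ on $W_0$ with the following properties. The support of $H_0$ lies over $Z$, the divisor $H_0$ is very ample over $\Af^N$, and $H^i(W_0,\OO(H_0))=0$ for $i>0$.
\end{lem}

Let $\Gamma$ be a simplicial complex with vertices $1,\dots,s$, where each vertex $i$ is labeled by an irrelevant set $J_i$. The \emph{lower link} of a vertex $e$ is
\[
\Lambda_e=\{\tau\subset\{1,\dots,e-1\}:\tau\cup\{e\}\in\Gamma\}.
\]
Reduced cohomology has coefficients in $\CC$, with $\widetilde H^{-1}(\{\emptyset\})=\CC$.

\begin{df}\label{adm}
The labeled complex $\Gamma$ is \emph{$\ell$-admissible} if every vertex $e$ satisfies:
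\begin{itemize}
\item[(a)] $J_i\subset J_e$ for each vertex $i$ of $\Lambda_e$;
\item[(b)] $\widetilde H^{q-1}(\Lambda_e)=0$ for $q<|J_e|-\ell$.
\end{itemize}
\end{df}

\begin{lem}[Ordering the boundary]\label{order}
There is a projective equivariant resolution $W\to W_0$, with $W$ an invariant open subset of a smooth projective $G$-variety, such that the pullback $H=\sum_{i=1}^sh_iB_i$ of $H_0$ has snc support and the following holds. For a suitable numbering of its components $B_i$, the complex $\Gamma=\{\sigma:\bigcap_{i\in\sigma}B_i\ne\emptyset\}$, with labels $J_i=\{j:x_j|_{B_i}=0\}$, is $(k+1)$-admissible.
\end{lem}

A \emph{diagram on $\Gamma$} is a covariant functor $\cE$ from the poset of nonempty faces to complexes of graded $S$-modules, such that $\cE(\sigma)$ belongs to $\cD$ and is supported on $V_{J_i}$ for every $i\in\sigma$. Its total complex is
\[
\Tot\cE=\bigoplus_{\sigma}\cE(\sigma)[-\dim\sigma],
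\]
whose differential combines the internal differentials with the alternating sum of the structure maps.

\begin{lem}[Removing vertices]\label{glue}
If $\cE$ is a diagram on an $\ell$-admissible complex, then $\Tot\cE$ is $\ell$-decomposable.
\end{lem}

\begin{proof}[Proof of Theorem \ref{A}]
Take $W$, $H$, and $\Gamma$ from Lemmas \ref{model} and \ref{order}. Consider the triangle
\[
P=\RG(W,\OO_W)\longrightarrow P'=\RG(W,\OO_W(H))\longrightarrow E=\RG(W,\OO_H(H)).
\]
By Lemma \ref{GR}, $\pd P\le k$ and $P$ restricts to $f_*\OO_Y$. Since $W_0$ has rational singularities, $P'=\RG(W_0,\OO(H_0))$, which is a module. By Lemma \ref{between}, it remains to show that $E$ is $(k+1)$-decomposable.

Let $H_\sigma$ be the scheme-theoretic intersection of the divisors $h_iB_i$ for $i\in\sigma$. Their local equations form regular sequences. Hence the tensor product of the complexes $[\OO_W\to\OO_{h_iB_i}]$ resolves $\OO_W(-H)$, and we obtain an exact sequence
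\[
0\to\OO_H(H)\to\bigoplus_{\dim\sigma=0}\OO_{H_\sigma}(H)\to\bigoplus_{\dim\sigma=1}\OO_{H_\sigma}(H)\to\cdots.
\]
By Sumihiro's theorem, $W$ has a finite cover by invariant affine open sets. Let $\cE(\sigma)$ be the \v Cech complex of $\OO_{H_\sigma}(H)$ for this cover. Then $\cE$ is a diagram on $\Gamma$ and $E\cong\Tot\cE$. Now apply Lemma \ref{glue}.
\end{proof}

\section{Proofs}\label{s4}

\subsection{Lemma \ref{model}: Allowing poles}

The ideal of $Z$ is generated by monomials. Choose one, $g$, that does not vanish identically on $\widehat Y$. It defines an effective Cartier divisor $D_g$ on $Y$. For small rational $\varepsilon>0$, the pair $(Y,\Delta+\varepsilon D_g)$ is klt and $-(K_Y+\Delta+\varepsilon D_g)$ is ample. Adding a general effective $\QQ$-divisor in this ample class gives a klt pair $(Y,\Delta_1)$ with
\[
\Delta_1\ge\varepsilon D_g,\qquad K_Y+\Delta_1\sim_\QQ0.
\]
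Choose a rational $r$-canonical form on $Y$ with divisor $-r\Delta_1$. Multiply it by the $r$th power of the invariant relative volume form of the torsor $\widehat Y\to Y$. This gives a rational $r$-canonical form $\alpha$ on $\widehat Y$.

Let $\mu\colon W_1\to\overline Y$ be a projective equivariant resolution on which the exceptional locus, the preimage of $Z$, and the transform of $\Delta_1$ together form an snc divisor. Define
\[
\Xi=-\tfrac1r\dv_{W_1}(\alpha)-\varepsilon\dv_{W_1}(g).
\]
This divisor is invariant, has snc support, and satisfies $K_{W_1}+\Xi\sim_\QQ0$.

We claim that all coefficients of $\Xi$ are less than $1$. Compactify the torsor to a $(\PP^1)^{\dim G}$-bundle $\widetilde Y\to Y$. On $\widetilde Y$, the divisor $-\frac1r\dv(\alpha)$ is the pullback of $\Delta_1$ plus the reduced divisor $\widetilde Y\setminus\widehat Y$. The resulting pair is locally the product of a klt pair and an snc pair. It is therefore log canonical, and klt on $\widehat Y$. As $\widetilde Y$ is proper, every prime divisor of $W_1$ has a center on it. So the coefficients of $-\frac1r\dv_{W_1}(\alpha)$ are at most $1$, and they can equal $1$ only along divisors lying over $Z$. The function $g$ vanishes along every such divisor, which proves the claim.

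Write $\Xi=\Xi^+-\Xi^-$ with $\Xi^\pm$ effective and without common components. Then $(W_1,\Xi^+)$ is klt and $K_{W_1}+\Xi^+\sim_\QQ\Xi^-$. Its log canonical model over $\overline Y$ is
\[
W_0=\Proj_{\overline Y}\bigoplus_{m\ge0}\mu_*\OO(mr'\Xi^-)
\]
for sufficiently divisible $r'$. This variety carries a $G$-action and has rational singularities. The pushforward $\Xi_0^-$ of $\Xi^-$ to $W_0$ is $\QQ$-Cartier and relatively ample.

Since $\Delta_1\ge\varepsilon D_g$, every component of $\Xi^-$ that meets $\mu^{-1}(\widehat Y)$ is $\mu$-exceptional. Thus $\mu_*\OO(mr'\Xi^-)=\OO$ over $\widehat Y$. It follows that $W_0\to\overline Y$ is an isomorphism over $\widehat Y$ and that $\Xi^-_0$ lies over $Z$. By Serre vanishing, a large divisible multiple $H_0$ of $\Xi_0^-$ has the required properties. \qed

\subsection{Lemma \ref{order}: Ordering the boundary}

\paragraph{Step 1: The resolution.}
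Choose finitely many homogeneous generators of the $S$-module $H^0(W_0,\OO(H_0))$, including the section that cuts out $H_0$. They embed $W_0$ equivariantly as a closed subvariety of some $\Af^N\times\PP^a$. Let $\overline W_0$ be its closure in $\PP^N\times\PP^a$. A coordinate hyperplane of $\PP^a$ cuts out an extension of $H_0$.

By blowing up invariant centers, we obtain a smooth projective $G$-variety $\overline W\to\overline W_0$, with projection $\pi\colon\overline W\to\PP^N$, and an invariant snc divisor $\mathfrak D$ that supports all of the following effective divisors:
\begin{itemize}
\item the pullback $\overline H$ of the extension of $H_0$;
\item the pullback $\Phi_\infty$ of the hyperplane at infinity of $\PP^N$;
\item for each irrelevant $J$, the scheme-theoretic preimage $\Phi_J$ of the closure $\overline V_J\subset\PP^N$;
\item a divisor $F$ such that $-F$ is ample over $\overline W_0$.
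\end{itemize}
Blowing up the strata of $\mathfrak D$ in order of increasing dimension replaces its dual complex by the barycentric subdivision \cite{dFKX}. We may therefore assume that every nonempty intersection of components of $\mathfrak D$ is connected.

Put $W=\pi^{-1}(\Af^N)$. The closures $\overline B_i$ are the components of $\overline H$ that are not contained in $\Phi_\infty$. By the snc condition, no nonempty intersection of the $\overline B_i$ lies in $\Phi_\infty$. Hence the $\overline B_i$ define the same complex $\Gamma$ as the $B_i$. Each $J_i$ is irrelevant, because $B_i$ is irreducible and lies over $Z$.

The labels of adjacent vertices are nested. Indeed, a nonempty intersection $\overline B_i\cap\overline B_e$ lies in a component of $\Phi_{J_i\cup J_e}$. The only components of $\mathfrak D$ containing it are $\overline B_i$ and $\overline B_e$. So $J_i\cup J_e$ equals $J_i$ or $J_e$.

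\paragraph{Step 2: The order.}
The divisors $\overline H$ and $-\Phi_J$ are $\pi$-nef, and $\Phi_\infty$ is $\pi$-trivial. Fix $m$ such that $m\overline H-F$ is $\pi$-ample. For rational $t\ge m$ and positive integers $n,n'$, the divisor
\[
L_t=t\overline H-F-\sum_{J\text{ irrelevant}}n^{|J|}\Phi_J-n'\Phi_\infty
\]
is then $\pi$-ample.

Write the coefficient of $\overline B_i$ in $L_t$ as $h_i(t-t_i)$. The divisor $\overline B_i$ occurs in $\Phi_J$ exactly when $J\subset J_i$. Thus $t_i$ is a polynomial in $n$ of degree $|J_i|$ with positive leading coefficient. Take $n$ so large that every $t_i>m$ and that $|J_i|<|J_e|$ implies $t_i<t_e$. Adding small positive rational multiples of the $\overline B_i$ to $F$ preserves these properties and makes the $t_i$ distinct. Number the components so that $t_1<\dots<t_s$. Since adjacent labels are nested, condition (a) of Definition \ref{adm} holds.

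Finally, take $n'$ so large that every $L_{t_e}$ has negative coefficients along the components of $\Phi_\infty$. Then $L_{t_e}$ has positive coefficient along $\overline B_i$ for $i<e$, coefficient zero along $\overline B_e$, and nonpositive coefficient along every other component of $\mathfrak D$.

\paragraph{Step 3: The links.}
Fix $e$. Put $B=\overline B_e$ and $D=\sum_{i<e}\overline B_i|_B$. For small rational $\eta>0$, Step 2 gives $D=\lceil\eta L_{t_e}|_B\rceil$. By Kawamata--Viehweg vanishing, $R^p\pi_*\omega_B(D)=0$ for $p>0$.

The image $\pi(B)$ lies in $\overline V_{J_e}$, so $H^p(B,\omega_B(D))=0$ for $p>N-|J_e|$. Since $\dim B=N-k-1$, Serre duality gives
\begin{equation}\label{van}
H^q(B,\OO_B(-D))=0\qquad\text{for }q<|J_e|-k-1.
\end{equation}

For $\tau\in\Lambda_e$, let $D_\tau=B\cap\bigcap_{i\in\tau}\overline B_i$. This is a connected smooth projective variety. The sheaf $\OO_B(-D)$ is resolved by the complex with $\bigoplus_{|\tau|=p}\OO_{D_\tau}$ in degree $p\ge0$, so its cohomology is computed by the associated Dolbeault double complex. The conjugates of holomorphic forms on the $D_\tau$ make up a sub-double complex on which $\bar\partial=0$. By Hodge theory, its inclusion is a quasi-isomorphism.

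The row of constant functions is a direct summand of this subcomplex. That row is the augmented cochain complex of $\Lambda_e$, shifted by one. Hence $\widetilde H^{q-1}(\Lambda_e)$ is a summand of $H^q(B,\OO_B(-D))$. Now \eqref{van} gives condition (b) with $\ell=k+1$. \qed

\subsection{Lemma \ref{glue}: Removing vertices}

Let $\mathcal P$ be the class of objects supported on $Z$ with $\pd\le\ell$. Let $\mathcal N$ be the class of objects supported on $Z$ whose cohomology lies in negative degrees. Both classes are closed under extensions. Write $\mathcal A*\mathcal B$ for the class of middle terms of triangles with first term in $\mathcal A$ and third term in $\mathcal B$. This operation is associative by the octahedral axiom. We must show that $\Tot\cE\in\mathcal P*\mathcal N$.

We induct on $s$, the case $s=0$ being trivial. Let $\Gamma'$ be the complex obtained by deleting the vertex $s$. It is again $\ell$-admissible, and $\Lambda=\Lambda_s$ is a subcomplex of it. Lemma \ref{koszul} gives a triangle
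\[
C^+\to\cE(\{s\})\to C^-
\]
of objects supported on $V_{J_s}$, with $\pd C^+\le|J_s|$ and $C^-\in\mathcal N$. Represent $C^+$ by a bounded free complex, so that the first arrow is a chain map.

Define two functors $\mathcal C$ and $\mathcal B$ on the nonempty faces of $\Gamma'$ by
\[
\mathcal C(\tau)=C^+,\qquad\mathcal B(\tau)=\cE(\tau\cup\{s\})\qquad\text{for }\tau\in\Lambda,
\]
and by zero on the other faces. There are natural maps $\cE|_{\Gamma'}\to\mathcal B$ and $\mathcal C\to\mathcal B$. Using their difference, put
\[
\cE'=\fib\bigl(\cE|_{\Gamma'}\oplus\mathcal C\to\mathcal B\bigr).
\]
Condition (a) gives $V_{J_s}\subset V_{J_i}$ for every vertex $i$ of $\Lambda$. So $\cE'$ is a diagram on $\Gamma'$, and $\Tot\cE'\in\mathcal P*\mathcal N$ by induction.

Let $C^\bullet(\Lambda)$ be the simplicial cochain complex of $\Lambda$. We compare three complexes, of which the middle one is defined by its formula:
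\begin{align*}
\Tot\cE&\cong\fib\bigl(\Tot\cE|_{\Gamma'}\oplus\cE(\{s\})\to\Tot\mathcal B\bigr),\\
E_1&=\fib\bigl(\Tot\cE|_{\Gamma'}\oplus C^+\to\Tot\mathcal B\bigr),\\
\Tot\cE'&\cong\fib\bigl(\Tot\cE|_{\Gamma'}\oplus(C^+\otimes C^\bullet(\Lambda))\to\Tot\mathcal B\bigr).
\end{align*}
The map $C^+\to\cE(\{s\})$ and the augmentation $\CC\to C^\bullet(\Lambda)$ induce triangles
\[
E_1\to\Tot\cE\to C^-,\qquad E_2\to E_1\to\Tot\cE',
\]
where
\[
E_2\cong\bigoplus_{q\ge0}C^+[-q]\otimes\widetilde H^{q-1}(\Lambda).
\]
By condition (b), only summands with $q\ge|J_s|-\ell$ occur. For these, $\pd C^+[-q]\le|J_s|-q\le\ell$. Thus $E_2\in\mathcal P$, and
\[
\Tot\cE\in\mathcal P*(\mathcal P*\mathcal N)*\mathcal N=\mathcal P*\mathcal N.
\]
This proves the lemma and completes the proof of Theorem \ref{A}. \qed

\section{An example where the extra step is needed}\label{s5}

We prove Theorem \ref{B}. A resolution of length $k$ would give a Cohen--Macaulay module. We show that this module and its dual must both allow poles of high order along one irrelevant divisor of the cone, and that duality makes this impossible. The notation is local to this section.

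\subsection{The embedding}

Grade $\CC[u_1,u_2,z,v_1,\dots,v_6]$ by $\mathbb Za\oplus\mathbb Zh$, with $\deg u_i=a$, $\deg z=h$, and $\deg v_j=h-a$. Let $Y$ and $Y^+$ be the smooth projective toric sevenfolds with this Cox ring and with irrelevant ideals $(u)\cap(z,v)$ and $(v)\cap(u,z)$, respectively.

The sections $z,u_iv_j$ of $h$ map both varieties onto the cone in $\PP^{12}$ over $\PP^1\times\PP^5$. Both maps are isomorphisms away from the vertex $o$. The fiber over $o$ is $\PP^1$ in $Y$ and $\Pi\cong\PP^5$ in $Y^+$. In particular, $Y$ and $Y^+$ are isomorphic in codimension one. The line bundle $L=\OO(7h-6a)$ is very ample on $Y^+$, and
\[
L|_\Pi=\OO(6),\qquad\omega_{Y^+}|_\Pi=\OO(-4).
\]

Choose general sections $g_1,\dots,g_5$ of $L$. They cut out a smooth irreducible surface $T\subset Y^+$, with ideal sheaf $I$. The intersection $T\cap\Pi$ is a finite complete intersection of five sextics. The map from $T$ to its image $T'\subset\PP^{12}$ is finite and birational.

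Fix $s\gg0$, and choose forms $w_0,w_1,w_2$ of degree $s$ on $\PP^{12}$ with no common zero on $T'$. After a linear change, $w_1(o)=w_2(o)=0$ and $w_0(o)\ne0$. The bundle $\OO(sh)\otimes L^{-1}=\OO((s-7)h+6a)$ is very ample on $Y$. Let $\xi_0,\dots,\xi_k$ be a basis of its sections, with $\xi_0=u_1^6z^{s-7}$.

Let $X$ be the toric $\PP^7$-bundle over $\PP^k$ with Cox variables
\[
x_0,\dots,x_k\text{ of degree }(1,0),\quad t_0,t_1,t_2\text{ of degree }(0,1),\quad y_1,\dots,y_5\text{ of degree }(-1,1),
\]
and irrelevant ideal $(x)\cap(t,y)$. The $w_i$ and $g_j$ have no common zero on $Y$. Hence $(x,t,y)=(\xi,w,g)$ defines a closed embedding $Y\subset X$ of codimension $k$.

\subsection{Pole orders}

We work on the chart $t_0\ne0$, and a superscript $\circ$ denotes the locus $w_0\ne0$. Setting $t_0=1$ gives the ring $A=\CC[x,y,t_1,t_2]$, graded by $\deg x_i=1$, $\deg y_j=-1$, $\deg t_i=0$. Put $\fp=(x)$, an ideal of height $k+1$. The surface $T^\circ$ is finite and surjective over $\Spec\CC[t_1,t_2]$, so it is affine.

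For $\cK=\OO$ or $\cK=\omega_{Y^+}$, define graded $A$-modules $R^j\subset R$ and $Q^j$ by
\begin{gather*}
R_d=H^0(Y^{+\circ},\cK\otimes L^{-d}),\qquad R^j_d=H^0(Y^{+\circ},\cK\otimes L^{-d}\otimes I^{j-d}),\\
Q^j_d=H^0(Y^{+\circ},\cK\otimes L^{-d}\otimes\OO/I^{j-d}),
\end{gather*}
where $I^n=\OO$ for $n\le0$. We write $R(\cK)$ and $R^j(\cK)$ when $\cK$ needs to be specified. These modules have the following properties.

\begin{itemize}
\item[(i)] $H^0_\fp(R)=H^1_\fp(R)=0$. Indeed, $R_d$ can be computed on $Y^\circ$, so $R$ is the module of sections of its own sheaf on $\Spec A\setminus V(\fp)$.
\item[(ii)] The map $R/R^j\to Q^j$ is injective. It becomes bijective after inverting $t_1$ or $t_2$, since $Y^{+\circ}$ then becomes affine.
\item[(iii)] The map $Q^{j+1}\to Q^j$ is surjective, since $T^\circ$ is affine. Its kernel is $H^0(T^\circ,\cK\otimes L^{-j})[y]$, a torsion-free $A/\fp$-module. Each element of $Q^j$ maps to zero in $Q^i$ for $i\ll0$. Hence $\fp$ is the only associated prime of $Q^j$.
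\end{itemize}

After inverting $t_1$, the ring $R^0(\OO)$ is locally the extended Rees algebra of $I$, so it is regular. It is generated as an $A[t_1^{-1}]$-module by its degree zero part. That part is finite over $A_0[t_1^{-1}]$, because the chart $t_0\neq 0$ is projective over $\Spec A_0$. Still with $t_1$ inverted, we have $\fp R^0(\OO)=R^1(\OO)$, with quotient the polynomial ring in $y$ over the coordinate ring of the surface.

It follows that $O=R^0(\OO)_\fp$ is a discrete valuation ring, finite over $A_\fp$, with maximal ideal $\fn=\fp O$ and residue field $\CC(T)(y)$. For either choice of $\cK$, the space $R_\fp$ is one-dimensional over the fraction field of $O$, and $R^j_\fp=\fn^jR^0_\fp$.

\begin{lem}\label{conductor}
The image of $\fp^3A_\fp$ in $O$ is $\fn^3$.
\end{lem}

\begin{proof}
By Nakayama's lemma, it suffices to show that cubic forms in $x$ span $\fn^3/\fn^4$ over $\CC(t_1,t_2,y)$. The element $x_0$ is a uniformizer. The quotients of cubic forms by $x_0^3$ include all functions $p/z^{3s-21}$, where $p$ is a form of degree $3s-21$ on $\PP^{12}$. We show that these span $\CC(T)$ over $\CC(t_1,t_2)$.

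Let $w\colon T'\to\PP^2$ be the finite map given by the $w_i$. For $s\gg0$ we have
\[
H^1(T',\OO(2s-21))=H^2(T',\OO(s-21))=0.
\]
So $w_*\OO_{T'}(3s-21)$ is $0$-regular, and hence globally generated. For $s\gg0$, its global sections are restrictions of forms on $\PP^{12}$. Taking the generic stalk proves the assertion.
\end{proof}

Call a finitely generated graded submodule $M\subset R$ a \emph{lattice} if $R/M$ is supported on $V(\fp)$ and $M$ has projective dimension at most $k$.

\begin{lem}\label{poles}
If a lattice satisfies $R^{j+3}_\fp\subset M_\fp\subset R^j_\fp$, then $j\le-4$.
\end{lem}

\begin{proof}
For any ideal $\fa$, the bound on projective dimension gives $H^i_\fa(M)=0$ for $i<\operatorname{ht}\fa-k$. Together with (i), this shows that $R/M$ has no associated prime strictly containing $\fp$. The same holds for $R/R^j$ by (ii) and (iii). Therefore $R^{j+3}\subset M\subset R^j$.

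Take $\fa=\fp+(t_1,t_2)$, which has height $k+3$. Then $H^2_\fa(M)=0$, and $H^1_\fa(R)=0$ by (i). Hence $H^1_\fa(R/M)=0$.

We deduce that $R\to Q^j$ is surjective. An element $\sigma\in Q^j$ lifts to $Q^{j+3}$ by (iii). By (ii) and (iii), $Q^{j+3}$ agrees with $R/R^{j+3}$ away from $V(\fa)$. The lift thus gives a section of $R/M$ there. This section extends to an element of $R/M$, because $H^1_\fa(R/M)=0$. The image of that element in $Q^j$ is $\sigma$, because $Q^j$ has no $\fa$-torsion.

Put $n=1-j$. In degree $-n$, we have shown that
\[
H^0(Y^{+\circ},\cK\otimes L^n)\to H^0(T^\circ,\cK\otimes L^n)
\]
is surjective. As $T^\circ$ is affine, the further restriction to $T\cap\Pi$ is surjective too. That restriction factors through $H^0(\Pi,\OO(\delta))$, where $\delta$ is $6n$ or $6n-4$.

The Hilbert series of $T\cap\Pi$ is $(1+q+\dots+q^5)^5/(1-q)$, so its Hilbert function reaches the length $6^5$ only in degrees at least $25$. Hence $\delta\ge25$. This forces $n\ge5$, that is, $j\le-4$.
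\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $\OO_Y$ has a line bundle resolution of length $k$. It gives a graded free complex over $A$ of length $k$ whose higher homology is supported on $V(\fp)$. Since $\operatorname{ht}\fp>k$, the acyclicity lemma \cite{PS} shows that this complex resolves a module $M$. As $H^0_\fp(M)=0$, the module $M$ is a lattice in $R(\OO)$. Since $Y$ is smooth, the same argument applies to the dual complex. So $M^\vee=\Ext^k_A(M,\omega_A)$ is a lattice in $R(\omega)$.

Choose $j$ with $O\cdot M_\fp=R^j(\OO)_\fp$. Lemma \ref{conductor} gives
\begin{equation}\label{sand}
R^{j+3}(\OO)_\fp\subset M_\fp\subset R^j(\OO)_\fp.
\end{equation}

We now compute the duals of the outer terms. After inverting $t_1$, the dual of $R^0(\OO)$ is its module of top-degree forms. Locally, let $\tau$ generate $L^{-1}$ and write $y_i=\gamma_i/\tau$. The $\gamma_i$ are equations for $T$, and we complete them to local coordinates $\gamma_1,\dots,\gamma_5,e_1,e_2$ on $Y$. The top-degree forms are generated by
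\[
d\tau\wedge dy_1\wedge\dots\wedge dy_5\wedge de_1\wedge de_2
=\tau^{-4}\,\frac{d\tau}{\tau}\wedge d\gamma_1\wedge\dots\wedge d\gamma_5\wedge de_1\wedge de_2.
\]
Since $R^i=\tau^iR^0$ locally, the dual of $R^i(\OO)_\fp$ is $R^{-4-i}(\omega)_\fp$. Dualizing \eqref{sand} yields
\[
R^{-4-j}(\omega)_\fp\subset M^\vee_\fp\subset R^{-7-j}(\omega)_\fp.
\]
Lemma \ref{poles}, applied to $M$ and to $M^\vee$, gives $j\le-4$ and $-7-j\le-4$. These inequalities are incompatible.
\end{proof}

\section{The Thomsen collection}\label{s6}

We return to the notation of Sections \ref{s2} and \ref{s3}. Let $u_i$ be the primitive ray generators of $X$ and $D_i$ the corresponding divisors. The collection $\Theta$ consists of the bundles $\OO(\sum_i\lfloor\langle m,u_i\rangle\rfloor D_i)$, where $m$ ranges over the real characters of the torus \cite[Section 2.3]{HHL}. Equivalently, it consists of the bundles $\OO(-\delta)$ with $\delta\in\Pic X\cap\sum_i[0,1)\deg x_i$.

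The local cohomology estimate in the next proof is the one used by Teleman \cite[Section 2]{Tel}.

\begin{lem}\label{window}
If $f(Y)$ meets the torus, then every summand $S(-\delta)$ of the minimal complex of $P=\RG(W,\OO_W)$ has $\OO(-\delta)\in\Theta$.
\end{lem}

\begin{proof}
Let $\lambda\colon\Pic X\to\mathbb Z$ be linear. Put $\lambda_i=\lambda(\deg x_i)$, $I=\{i:\lambda_i>0\}$, and $\lambda^+=\sum_{i\in I}\lambda_i$. We will show that
\begin{equation}\label{ineq}
\lambda(\delta)\le\lambda^+,\quad\text{with strict inequality if }I\ne\emptyset.
\end{equation}
Applied to the finitely many facet normals of the zonotope $\sum_i[0,1]\deg x_i$, this gives $\delta\in\sum_i[0,r]\deg x_i$ for some $r<1$, as required.

Grade all modules by $\lambda$, and let $\CC^*$ act accordingly. A point of $\Af^N$ has a limit as $t\to\infty$ exactly when it lies in $V_I$. By properness, the preimage $W_I$ of $V_I$ is the set of points that have such a limit in $W$.

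The Bia\l ynicki-Birula decomposition \cite{BB} of the projective compactification of $W$ gives a filtration of $W_I$ by closed subsets. Its successive differences are smooth varieties $C$, each an affine space bundle over a fixed component $F$. Functions along the fibers have nonpositive degree, and the normal bundle $\mathcal N$ of $C$ has negative degrees along $F$.

The local cohomology sheaf of $\OO_W$ along $C$ has an increasing filtration with quotients $\det\mathcal N\otimes\operatorname{Sym}^n\mathcal N$ for $n\ge0$. Its cohomology therefore lies in nonpositive degrees, and in negative degrees if $C$ is not open. When $I\ne\emptyset$, no $C$ is open, because $f(Y)$ meets the torus. Thus $H^*_{V_I}(P)=H^*_{W_I}(W,\OO_W)$ lies in nonpositive degrees, and in negative degrees if $I\ne\emptyset$.

Let $\overline P$ be the reduction of the minimal complex of $P$ modulo the $x_i$ with $i\notin I$. The Koszul complex on these variables is generated in nonpositive degrees, so $H^*_{V_I}(\overline P)$ satisfies the same bounds. Now $\overline P$ is a minimal free complex over the positively graded ring $\CC[x_i:i\in I]$. This ring has a single local cohomology module along $V_I$, whose top degree is $-\lambda^+$.

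Let $b$ be the largest degree of a generator of $\overline P$. The tensor product of $\overline P$ with that local cohomology module is nonzero in degree $b-\lambda^+$. By minimality, its differential vanishes in that degree. So $H^*_{V_I}(\overline P)$ is nonzero in degree $b-\lambda^+$, which proves \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\mathcal P^\bullet$ be the sheafification of the minimal complex of $P$. By Lemmas \ref{GR} and \ref{window}, it lies in degrees at least $-k$, its terms are sums of bundles in $\Theta$, and its only cohomology is $f_*\OO_Y$ in degree zero.

Let $\mathcal F$ be the cokernel of $\mathcal P^{-1}\to\mathcal P^0$, and let $\mathcal V$ be the image of $\mathcal P^0\to\mathcal P^1$. Then $\mathcal P^{-k}\to\dots\to\mathcal P^0$ resolves $\mathcal F$. The sheaf $\mathcal V$ is locally free, since it has a finite right resolution by vector bundles. There is an exact sequence
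\[
0\to f_*\OO_Y\to\mathcal F\to\mathcal V\to0.
\]
The object $P'$ in the proof of Theorem \ref{A} is a module. The morphism $P\to P'$ is represented by a chain map and is an isomorphism over $U$. It therefore induces a retraction $\mathcal F\to f_*\OO_Y$, which splits the sequence.

If $Y$ is a toric subvariety, then $\overline Y$ is a normal affine toric variety and so has rational singularities. In that case $P$ is a module, $\mathcal P^1=0$, and $\mathcal V=0$.
\end{proof}

\end{document}
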